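\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}

\title{Commutator width of unitary groups over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field and let $D$ be a quaternion division algebra over $k$. Consider the unitary group $G$ of a hermitian form of rank $n\geq 2$ over $D$, that is, a non-split simply connected group of type $C_n$, possibly anisotropic. We prove that every element of $G(k)$ is a product of two commutators. If $D$ ramifies at a finite place, and in particular if $k=\Q$, one commutator is not enough, so that the commutator width of $G(k)$ is exactly $2$. We also obtain the bound $3$ for special unitary groups of totally definite hermitian forms of rank at least $13$ over CM fields.
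\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}
Throughout, $k$ is a number field and $k_v$ is its completion at a place $v$. We refer to \cite{PR} for the basic facts on algebraic groups over $k$ and on weak approximation, and to \cite{KMRT} for hermitian forms and involutions. The group of elements of reduced norm $1$ in a quaternion algebra $Q$ is written $Q^1$, and $[x,y]=xyx^{-1}y^{-1}$.

This paper is about the following invariant of the group of rational points of a simple algebraic group.

\begin{defi}
The \emph{commutator width} of a perfect group $\Gamma$ is the least $c\leq\infty$ such that every element of $\Gamma$ is a product of at most $c$ commutators.
\end{defi}

The width is $1$ for compact connected semisimple Lie groups (Got\^o \cite{Go}), for semisimple groups over algebraically closed fields (Ree \cite{Ree}), and for non-abelian finite simple groups (Ore's conjecture, proved in \cite{LOST}). For a \emph{split} simply connected simple group over an infinite field, every non-central element is a commutator. This is due to R.~C.~Thompson \cite{Th} for $\SL_n$ and to Ellers and Gordeev \cite{EG} in general. Related questions are surveyed in \cite{BM}.

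The proof in the split case rests on the Gauss decomposition, hence on unipotent elements. The proof in the compact case rests on the conjugacy of maximal tori. An anisotropic group over a number field offers neither. The problem of finding the commutator width of $G(k)$ for such groups is discussed by Kunyavski\u{\i} \cite{Ku} and by Gordeev, Kunyavski\u{\i} and Plotkin \cite{GKP}. We know of no bound in the literature that is independent of the rank.

We treat the groups of type $C_n$. Let $D$ be a quaternion division algebra over $k$, with its canonical involution. Let $h$ be a non-degenerate hermitian form on a right $D$-vector space $V$ of dimension $n$, and let $\U(h)$ be its isometry group. Every non-split, simply connected, absolutely almost simple $k$-group of type $C_n$ is of this form. Our main result is the following.

\begin{theo}\label{main}
Let $G=\U(h)$, with $n\geq 2$.
\begin{itemize}
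\item[(i)] Every element of $G(k)$ is a product of two commutators.
\item[(ii)] If $D$ ramifies at some finite place, then $G(k)$ contains an element which is not a commutator. Its commutator width is then exactly $2$.
\end{itemize}
\end{theo}

For (i), we place a regular element of $G(k)$ in the norm one group of a quaternion algebra over an \'etale $k$-algebra of degree $n$. There the commutator equation leads to a pencil of torsors under a two-dimensional torus, whose total space satisfies the Hasse principle by a theorem of Colliot-Th\'el\`ene, Coray and Sansuc \cite{CTCS}. So an element of $G(k)$ is a commutator as soon as it satisfies certain open conditions at finitely many places. The other commutator is used to move a given element into this open set.

\begin{rema}
The group $G(k)/\{\pm1\}$ is simple \cite[Chapter 9]{PR}, and by (i) its width is at most $2$. We do not decide whether this quotient can have width $2$ when $n\geq3$. Nor do we decide between $1$ and $2$ for $G(k)$ when $D$ ramifies only at real places.
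\end{rema}

A quaternion division algebra ramifies at two places at least. Hence:

\begin{coro}
Suppose that $k$ has at most one real place, for instance $k=\Q$. For every non-split, simply connected, absolutely almost simple $k$-group $G$ of type $C_n$ with $n\geq2$, the commutator width of $G(k)$ is $2$.
\end{coro}

Examples and further consequences are given in \S4. In \S5 the same Hasse principle is applied to groups of type $A_{n-1}$: three commutators suffice in the special unitary group of a totally definite hermitian form of rank $n\geq13$ over a CM field (Theorem \ref{cm}).

\section{Generalities on commutators}

We start with a factorisation in the style of Sourour \cite{So} and of Ellers and Gordeev \cite{EG}. It will be used over completions of $k$, where our groups become isotropic. In this paper, \emph{regular} means regular semisimple.

\begin{lemm}\label{gauss}
Let $H$ be a connected semisimple group over a field $K$ of characteristic zero. Let $MN$ and $MN^-$ be opposite parabolic $K$-subgroups, with common Levi subgroup $M$.
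\begin{itemize}
\item[(a)] Every element of $N^-(K)N(K)$ is a commutator in $H(K)$.
\item[(b)] For every $z\in H(K)$ there is $m\in M(K)$ with the following property. If $m=ba$, where $a,b\in M(K)$ are regular in $H$, then $z=b'a'$ for some $H(K)$-conjugates $b'$ of $b$ and $a'$ of $a$.
\end{itemize}
\end{lemm}

\begin{proof}
Let $a\in M(K)$ be regular in $H$. It acts without the eigenvalue $1$ on the vector groups which are the quotients of the lower central series of $N$. Therefore $u\mapsto a^{-1}uau^{-1}$ is a bijection of $N(K)$, and every element of $aN(K)$ is conjugate to $a$. The same holds for $N^-(K)a$.

Such an $a$ exists, because $M(K)$ is Zariski dense in $M$. For $u\in N(K)$ and $u^-\in N^-(K)$, the element $u^-u=(u^-a^{-1})(au)$ is the product of a conjugate of $a^{-1}$ and a conjugate of $a$. This proves (a).

The set of $g\in H$ with $g^{-1}zg\in N^-MN$ is Zariski open. It is not empty, since $z$ lies in a Borel subgroup over $\overline K$. So it contains a $K$-point $g$. Write $g^{-1}zg=u^-mu$. If $m=ba$, then $g^{-1}zg=(u^-b)(au)$, which proves (b).
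\end{proof}

In $\SL_2(K)$ the elements $u^-u$ have all possible traces, and the set of commutators is stable under conjugation by $\GL_2(K)$. We recover the following fact:
\begin{equation}\tag{$\star$}
\text{an element of $\SL_2(K)$ of trace different from $\pm2$ is a commutator.}
\end{equation}

To pass from $\SL_2$ to its inner forms, we use the following result.

\begin{theo}[{\cite[Th\'eor\`eme A]{CTCS}}]\label{ctcs}
Let $\varphi,\varphi_1,\varphi_2$ be non-degenerate binary quadratic forms over a number field $F$, with $\varphi_1$ or $\varphi_2$ anisotropic. Suppose that the system
$$\varphi(U_1,V_1)=\varphi_1(X,Y),\qquad \varphi(U_2,V_2)=\varphi_2(X,Y)$$
has a solution with $\varphi_1(X,Y)\varphi_2(X,Y)\neq0$ over every completion of $F$. Then it has a non-zero solution over $F$.
\end{theo}

The relation between commutators in $\SL_2$ and conic bundle surfaces goes back to Fricke's trace identity; see \cite{GMS} for its use over rings of integers. We only need the sufficient condition below, and prove it directly.

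\begin{prop}\label{rankone}
Let $Q$ be a quaternion algebra over a number field $F$. Let $g\in Q^1$ and $t=\Trd(g)$. Assume that
\begin{itemize}
\item[(a)] $t+2$ is not a square in $F$, and
\item[(b)] $|t-2|_w<|64p|_w$ at every finite place $w$ at which $Q$ ramifies, $p$ being the residue characteristic of $w$.
\end{itemize}
Then $g$ is a commutator in $Q^1$.
\end{prop}

\begin{proof}
Put $d=t-2$ and $e=t+2$. Both are non-zero by (a). By $(\star)$ we may assume that $Q$ is a division algebra.

Let $w$ be a place at which $Q$ ramifies. We claim that $d$ is not a square in $F_w$, and that for some $\xi\in F_w$ both $\xi^2-4$ and $\xi^2-e$ are non-zero and are not norms from $F_w(\sqrt d)$. Note that $de=t^2-4$ is not a square in $F_w$, since $F_w(g)$ is a quadratic field extension of $F_w$.

If $w$ is real, then $d<0<e$, and we take $\xi=0$. Suppose that $w$ is finite, and recall that $1+s$ is a square if $|s|_w<|4|_w$. By (b), $e=4(1+d/4)$ is a square, so $d$ is not. Choose $\rho\in F_w^\times$ which is not a norm from $F_w(\sqrt d)$, with $|p|_w\leq|\rho|_w\leq1$. For $\xi=2(1+\rho)/(1-\rho)$, the element
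$$\xi^2-4=\frac{16\rho}{(1-\rho)^2}$$
is not a norm, and its absolute value is at least $|16p|_w$. By (b), the quotient $(\xi^2-e)/(\xi^2-4)=1-d/(\xi^2-4)$ is a square. The claim follows.

In particular $F(\sqrt d)$ splits $Q$, so that $Q\cong(d,c)$ for some $c\in F^\times$. Consider the system
$$c(U_1^2-dV_1^2)=X^2-4Y^2,\qquad c(U_2^2-dV_2^2)=X^2-eY^2.$$
Where $Q$ splits, $c$ is a local norm and there is a solution with $(X,Y)=(1,0)$. At the other places the claim gives a solution with $(X,Y)=(\xi,1)$. By (a), Theorem \ref{ctcs} applies and yields a non-zero solution over $F$.

For this solution $Y\neq0$, because $d$ is not a square and $c$ is not a norm. Put $\xi=X/Y$. We have $\xi^2\neq e$ by (a). We also have $\xi^2\neq4$, since otherwise the second equation would give $Q\cong(d,-d)$, which is split. Thus
\begin{equation}\label{symbols}
(d,\xi^2-4)\cong Q\cong(d,\xi^2-e).
\end{equation}

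Choose anticommuting $\delta,\sigma\in Q$ with $\delta^2=d$ and $\sigma^2=\xi^2-e$, and set
$$y=\tfrac12(\xi+\sigma-\delta),\qquad y'=\tfrac12(\xi+\sigma+\delta).$$
Both elements have reduced norm $(e-d)/4=1$, and $y'=\sigma y\sigma^{-1}$. The identity $(\alpha,\beta)\cong(\alpha+\beta,-\alpha\beta)$ gives
$$(\xi^2-4,\,e-\xi^2)\cong\bigl(d,\,(\xi^2-4)(\xi^2-e)\bigr),$$
and this algebra is split by \eqref{symbols}. So $\Nrd(\sigma)=e-\xi^2$ is a norm from $F(y)=F(\sqrt{\xi^2-4})$. Multiplying $\sigma$ on the right by a suitable element of $F(y)$, we get $x\in Q^1$ with $xyx^{-1}=y'$.

Finally $\Nrd(y'y^{-1}-1)=\Nrd(\delta)=2-t$. Hence $[x,y]=y'y^{-1}$ has reduced trace $t$. By the Skolem--Noether theorem it is conjugate to $g$ under $Q^\times$, which normalises $Q^1$.
\end{proof}

\section{Proof of the main result}

\subsection{The upper bound}
We prove Theorem \ref{main}(i). Let $K$ be a field containing $k$. Over $\overline K$ the group $G$ is $\mathrm{Sp}_{2n}$. The reduced characteristic polynomial of $g\in G(K)$ is therefore of the form
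$$\lambda^n\chi_g(\lambda+\lambda^{-1}),$$
where $\chi_g$ is monic of degree $n$ with coefficients in $K$. The element $g$ is regular if and only if its $2n$ eigenvalues are distinct. In that case $\chi_g$ is separable and $\chi_g(\pm2)\neq0$.

\begin{lemm}\label{envelope}
Let $g\in G(K)$ be regular. Write $K[T]/(\chi_g)=\prod_jF_j$ as a product of fields, and let $\theta_j\in F_j$ be the image of $T$. Then $g$ lies in a subgroup of $G(K)$ isomorphic to $\prod_j(D\otimes_kF_j)^1$, and its $j$-th component has reduced trace $\theta_j$.
\end{lemm}

\begin{proof}
Let $A=\mathrm{End}_D(V)\otimes_kK$, with the involution $*$ adjoint to $h$. The element $\theta=g+g^{-1}$ is self-adjoint, and $K[\theta]\cong K[T]/(\chi_g)$. Let $C$ be the centraliser of $\theta$ in $A$.

Over $\overline K$, the symplectic space of dimension $2n$ is the orthogonal sum of the eigenspaces of $\theta$, and these are non-degenerate planes. So $C$ is a product of quaternion algebras $Q_j$ over the fields $F_j$, and $*$ induces the canonical involution on each of them. Hence $\prod_jQ_j^1$ is the centraliser of $\theta$ in $G(K)$. It contains $g$, and $g+g^*=\theta$. By the centraliser theorem, $Q_j$ is Brauer equivalent to $A\otimes_KF_j$, so that $Q_j\cong D\otimes_kF_j$.
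\end{proof}

Let $S$ be the set of finite places at which $D$ ramifies, and fix a finite place $v_0\notin S$. For $v\in S\cup\{v_0\}$ we define a set $\mathcal U_v$ of regular elements of $G(k_v)$.
\begin{itemize}
\item Let $v\in S$ have residue characteristic $p$. A regular element $g$ belongs to $\mathcal U_v$ if every root $\theta$ of $\chi_g$ of odd degree over $k_v$ satisfies $|\theta-2|_v<|64p|_v$.
\item A regular element $g$ belongs to $\mathcal U_{v_0}$ if every root $\theta$ of $\chi_g$ lies in $k_{v_0}$ and $\theta+2$ is not a square in $k_{v_0}$.
\end{itemize}
These sets are stable under conjugation. They are open, by Krasner's lemma and the continuity of roots.

\begin{prop}\label{open}
If $g\in G(k)$ lies in $\mathcal U_v$ for all $v\in S\cup\{v_0\}$, then $g$ is a commutator in $G(k)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{envelope} with $K=k$. It is enough to check the hypotheses of Proposition \ref{rankone} for each component of $g$. The field $F_j$ embeds in $k_{v_0}$, and the image of $\theta_j+2$ is not a square there. This gives (a). A finite place of $F_j$ at which $D\otimes_kF_j$ ramifies lies above $S$ and has odd local degree. This gives (b).
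\end{proof}

We now show that, locally, one commutator is enough to reach $\mathcal U_v$. This is where the assumption $n\geq2$ is used.

\begin{prop}\label{local}
Let $v\in S\cup\{v_0\}$. Every $z\in G(k_v)$ can be written as $z=[x,y]g$, with $x,y\in G(k_v)$ and $g\in\mathcal U_v$.
\end{prop}

\begin{proof}
Put $K=k_v$, and let $M$ be a Levi subgroup of a minimal parabolic $K$-subgroup of $G$. By Lemma \ref{gauss}(b), it suffices to write an arbitrary $m\in M(K)$ as $m=ba$ in $M(K)$, where $a\in\mathcal U_v$ and where $b$ is regular and is a commutator in $G(K)$.

\smallskip
\emph{The place $v_0$.} Here $G_K=\mathrm{Sp}_{2n}$ and $M(K)=(K^\times)^n$. Choose $a=(a_1,\dots,a_n)$ such that no $a_i$ is a square and such that $a$ and $b=ma^{-1}$ are regular. The roots of $\chi_a$ are the elements $\theta_i=a_i+a_i^{-1}$, and $\theta_i+2=(a_i+1)^2/a_i$. So $a\in\mathcal U_{v_0}$. The element $b$ is a commutator by Lemma \ref{envelope} and $(\star)$.

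\smallskip
Now let $v\in S$. Write $\Delta=D\otimes_kK$ and $r=\lfloor n/2\rfloor\geq1$. Since $\Nrd:\Delta^\times\to K^\times$ is onto, the space $V\otimes_kK$ is the orthogonal sum of $r$ hyperbolic planes and, if $n$ is odd, of a line $\langle1\rangle$. An element of $M(K)$ has components $\alpha_1,\dots,\alpha_r\in\Delta^\times$, where $\alpha_i$ acts on the $i$-th plane as $\diag(\alpha_i,\bar\alpha_i^{-1})$. If $n$ is odd, it has one more component $\alpha_0\in\Delta^1$.

Call such an element \emph{spread} if $\alpha_1,\dots,\alpha_r$ lie outside $K$, if the $2r+1$ numbers $1,|\alpha_1|^{\pm1},\dots,|\alpha_r|^{\pm1}$ are distinct, and if $\alpha_0\neq\pm1$ when $n$ is odd. A spread element is regular. For $i\geq1$ the element $\alpha_i+\alpha_i^{-1}$ has degree $2$ over $K$, since otherwise $\bar\alpha_i$ would be $\alpha_i$ or $\alpha_i^{-1}$. This has two consequences.
\begin{itemize}
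\item A spread element lies in $\mathcal U_v$ if $n$ is even, or if $n$ is odd and $\alpha_0$ is close enough to $1$.
\item Its restriction to each hyperbolic plane is a commutator in the unitary group of that plane. This follows from $(\star)$ and Lemma \ref{envelope} for the plane, because every quadratic extension of $K$ splits $\Delta$.
\end{itemize}

\smallskip
\emph{The case $v\in S$, $n$ even.} Write $m_i=b_ia_i$ with $a_i,b_i\notin K$. Let $\pi$ be a uniformiser of $K$, and replace $(b_i,a_i)$ by $(\pi^{\nu_i}b_i,\pi^{-\nu_i}a_i)$, with $0\ll\nu_1\ll\dots\ll\nu_r$. Then $a$ and $b$ are spread, and they have the required properties.

\smallskip
\emph{The case $v\in S$, $n$ odd.} Choose $a_0\in\Delta^1$ close to $1$, with $a_0\neq\pm1$ and $b_0=m_0a_0^{-1}\neq\pm1$. Let $K'=K(b_0)$. By Hilbert's Theorem 90, $b_0=\bar\beta/\beta$ for some $\beta\in K'\setminus K$. The conjugacy class of $\beta$ in $\Delta^\times$ is infinite, and it meets $m_1K^\times$ in at most two elements, as one sees by taking reduced norms. So it contains an element $b_1$ such that $a_1=b_1^{-1}m_1\notin K$.

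For $i\geq2$ choose $a_i$ and $b_i$ as in the even case. Rescale by powers of $\pi$ as before, rescaling $\beta$ together with $b_1$. Then $a$ and $b$ are spread and $a\in\mathcal U_v$. It remains to prove that
$$B=\diag(\beta,\ \bar\beta/\beta,\ \bar\beta^{-1})$$
is a commutator in the unitary group of $\Delta^3$ for the antidiagonal Gram matrix with entries $1$.

The matrix $B$ lies in the subgroup $\SU_3$ of isometries with entries in $K'$ and determinant $1$. Let $\tau$ be its trace. Choose $s\in K'^\times$ with $\bar s=-s$, and put $\eta=(\tau-3)/s$. After multiplying $s$ by an element of $K^\times$, we have $\eta+\bar\eta=-\epsilon$ with $\epsilon\in\{0,1\}$. The matrices
$$u^-=\begin{pmatrix}1&0&0\\0&1&0\\s&0&1\end{pmatrix},\qquad
u=\begin{pmatrix}1&\epsilon&\eta\\0&1&-\epsilon\\0&0&1\end{pmatrix}$$
then belong to $\SU_3$, and $u^-u$ has trace $3+s\eta=\tau$. So $u^-u$ and $B$ have the same characteristic polynomial $\lambda^3-\tau\lambda^2+\bar\tau\lambda-1$.

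Since $|\beta|\neq1$, suitable eigenvectors of $u^-u$ for $\beta$ and $\bar\beta^{-1}$ form a hyperbolic pair in $K'^3$. The third eigenline is orthogonal to them, and it is isometric to $\langle1\rangle$ by Witt cancellation. Hence $B$ is conjugate to $u^-u$ by an isometry. By Lemma \ref{gauss}(a), it is a commutator.
\end{proof}

Let $z\in G(k)$. For each $v\in S\cup\{v_0\}$, the pairs $(x,y)\in G(k_v)^2$ with $[x,y]^{-1}z\in\mathcal U_v$ form an open set, which is not empty by Proposition \ref{local}. The variety $G$ is $k$-rational by the Cayley transform, so it satisfies weak approximation. We can therefore find $x,y\in G(k)$ such that $[x,y]^{-1}z$ lies in all the sets $\mathcal U_v$. This element is a commutator by Proposition \ref{open}, and Theorem \ref{main}(i) is proved. \qed

\subsection{The lower bound}
The obstruction is local. Choose an orthogonal basis $e_1,\dots,e_n$ of $V$. Since $h(e_1,e_1)\in k^\times$, the matrix $\diag(g,1,\dots,1)$ belongs to $G(k)$ for every $g\in D^1$. The function $\Theta$ in the next proof is a version of Liv\v{s}ic's characteristic function from operator theory.

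\begin{prop}\label{lower}
Let $v$ be a place at which $D$ ramifies. Let $g\in D^1$ be such that $\Trd(g)-2$ is a non-zero square in $k_v$. Then $z=\diag(g,1,\dots,1)$ is not a commutator in $G(k_v)$.
\end{prop}

\begin{proof}
Suppose that $z=[x,y]$. Then $zy$ is conjugate to $y$, so the two have the same reduced characteristic polynomial. Let $\Delta=D\otimes_kk_v$, and write
$$y=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}$$
with respect to the line $e_1\Delta$ and its orthogonal complement. For a central variable $\lambda$, put
$$w(\lambda)=(\lambda-\delta)^{-1}\gamma,\qquad \Theta(\lambda)=\alpha+\beta w(\lambda)\in\Delta\otimes_{k_v} k_v(\lambda).$$
Taking Schur complements, we find
\begin{align*}
\Nrd(\lambda-y)&=\Nrd(\lambda-\delta)\,\Nrd(\lambda-\Theta(\lambda)),\\
\Nrd(\lambda-zy)&=\Nrd(\lambda-\delta)\,\Nrd(\lambda-g\Theta(\lambda)).
\end{align*}
The left-hand sides are equal and $\Nrd(g)=1$. Therefore
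\begin{equation}\label{traces}
\Trd\bigl((g-1)\Theta(\lambda)\bigr)=0.
\end{equation}

On the other hand, $y\bigl(e_1+w(\lambda)\bigr)=e_1\Theta(\lambda)+\lambda w(\lambda)$. Extend $h$ by $k_v(\lambda)$-bilinearity, and use that $y$ preserves the product of $e_1+w(\lambda^{-1})$ and $e_1+w(\lambda)$. The terms in $w$ cancel, and what is left is
$$\overline{\Theta(\lambda^{-1})}\,\Theta(\lambda)=1.$$
Expand the two factors as Laurent series in $\lambda-1$ with coefficients in $\Delta$. They have the same order. As $\Delta$ is a division algebra, this order is $0$. Hence $\Theta(1)$ is defined and lies in $\Delta^1$.

By \eqref{traces}, $q=(g-1)\Theta(1)$ is a pure quaternion. Its square is $-\Nrd(g-1)=\Trd(g)-2=a^2$, for some $a\in k_v^\times$. In a division algebra this forces $q=\pm a$, which is not pure. This is a contradiction.
\end{proof}

Now let $v$ be a finite place at which $D$ ramifies. Some sum of two squares in $k_v$ is not a square: the non-zero sums of two squares form a subgroup of index at most $2$ in $k_v^\times$, while the squares have index at least $4$. So there is $a\in k_v^\times$ such that $a^2+4$ is not a square.

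Put $t=a^2+2$. The polynomial $\lambda^2-t\lambda+1$ has discriminant $a^2(a^2+4)$. It is thus irreducible over $k_v$, and has a root in $D\otimes_kk_v$. This root has reduced norm $1$ and reduced trace $t$. By weak approximation on the quadric $\Nrd=1$, there is $g\in D^1$ such that $\Trd(g)-2$ is a non-zero square in $k_v$. Proposition \ref{lower} now gives Theorem \ref{main}(ii). \qed

\section{Applications}

Here is the simplest anisotropic example.

\begin{coro}
Let $D=(-1,-1)$ be the algebra of Hamilton quaternions over $\Q$, with its usual generators $i$ and $j$. For $n\geq2$, let $\Gamma_n$ be the group of matrices $A\in\GL_n(D)$ such that ${}^t\!\bar AA=1$. Every element of $\Gamma_n$ is a product of two commutators, and
$$\diag\Bigl(\frac{11+13i+5j+3ij}{18},\,1,\dots,1\Bigr)$$
is not a commutator in $\Gamma_n$.
\end{coro}

\begin{proof}
The first assertion is Theorem \ref{main}(i). The displayed quaternion $g$ has reduced norm $1$, and $\Trd(g)-2=-7/9$ is a square in $\Q_2$. Apply Proposition \ref{lower}.
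\end{proof}

The group $\Gamma_n$ is dense in the compact Lie group $\mathrm{Sp}(n)$, in which every element is a commutator by Got\^o's theorem. In rank $2$ the obstruction can survive in the simple quotient.

\begin{coro}
Suppose that $n=2$ and that $k(\sqrt{-1})$ does not split $D$. Then the simple group $G(k)/\{\pm1\}$ has commutator width $2$.
\end{coro}

\begin{proof}
There is a place $v$ at which $D$ ramifies and $-1$ is a square. By Proposition \ref{lower} with $g=-1$, neither $\diag(-1,1)$ nor $\diag(1,-1)$ is a commutator in $G(k)$.
\end{proof}

When $D$ has no finite ramification, the method gives a single commutator under an irreducibility condition.

\begin{coro}
Suppose that $D$ splits at all finite places. Let $g\in G(k)$ be regular, and suppose that $\chi_g(T^2-2)$ is irreducible over $k$. Then $g$ is a commutator in $G(k)$.
\end{coro}

\begin{proof}
In Lemma \ref{envelope} there is only one field $F_1$, and $\theta_1+2$ is not a square in it. Condition (b) of Proposition \ref{rankone} is empty.
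\end{proof}

\section{Hermitian forms over CM fields}

In this section $k$ is totally real and $L=k(\sqrt\delta)$ is a totally imaginary quadratic extension. We write $h$ for a totally positive definite hermitian form on an $L$-vector space $V$ of dimension $n$, linear in the second variable.

\begin{theo}\label{cm}
If $n\geq13$, every element of $\SU(h)(k)$ is a product of three commutators.
\end{theo}

For a non-zero $a\in V$ and an element $\rho\in L$ of norm $1$, the \emph{reflection} $r_{a,\rho}$ multiplies $a$ by $\rho$ and fixes $a^\perp$. We allow $\rho=1$. By the Hasse--Minkowski theorem, a totally positive definite hermitian space of dimension at least $2$ represents every totally positive element of $k$. The corresponding affine quadric satisfies weak approximation.

The next lemma combines Proposition \ref{rankone} with the cyclic permutation that appears in Got\^o's argument for compact unitary groups.

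\begin{lemm}\label{shift}
Let $g=r_{a_1,\rho_1}\cdots r_{a_m,\rho_m}$, where the $a_j$ are pairwise orthogonal, $\rho_1\cdots\rho_m=1$ and $2m<n$. Then $g$ is a commutator in $\SU(h)(k)$.
\end{lemm}

\begin{proof}
We may assume that $g\neq1$ and that no $\rho_j$ equals $1$. Then $m\geq2$. Put $d_j=h(a_j,a_j)$. Choose a finite place $v_0$, inert in $L$, at which all the $d_j$ are units. Choose also a finite place $v_1$ which splits in $L$.

Let $Q$ be the quaternion algebra over $k$ which ramifies at all real places and splits at all finite places other than $v_0$. It is split by $L$, so $Q\cong(\delta,-c)$ with $c$ totally positive. For the hermitian plane $P=\langle1,c\rangle$ we have $\SU(P)(k)\cong Q^1$, and the trace on $P$ corresponds to the reduced trace.

We first find $u_1,\dots,u_m\in P$, of norms $d_1,\dots,d_m$, such that the product
$$\gamma=g_m\cdots g_1,\qquad\text{where } g_j=r_{u_j,\rho_j},$$
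is a commutator in $\SU(P)(k)$. At $v_0$ the $d_j$ are norms, so all the $u_j$ can be taken proportional to the first basis vector; then $\gamma=1$. At $v_1$ the unitary group of $P$ is $\GL_2$, and $g_j$ can be any conjugate of $\diag(\rho_j,1)$. Take
$$g_1=\begin{pmatrix}\rho_1&0\\1&1\end{pmatrix},\qquad g_2=\begin{pmatrix}\rho_2&s\\0&1\end{pmatrix},\qquad g_j=\begin{pmatrix}\rho_j&0\\0&1\end{pmatrix}\quad(j\geq3).$$
The trace of $\gamma$ is then $t=2+s\rho_3\cdots\rho_m$, and we choose $s$ so that $t+2$ is not a square in $k_{v_1}$. By weak approximation there are global vectors $u_j$ for which $\gamma$ satisfies the hypotheses of Proposition \ref{rankone}. So $\gamma=[X,Y]$ with $X,Y\in\SU(P)(k)$.

Since $2m<n$, we can choose successively $b_1,\dots,b_m\in V$, orthogonal to each other and to all the $a_j$, with $h(b_j,b_j)=cd_j$. The plane $P_j$ spanned by $a_j$ and $b_j$ has an isometry onto $P$ which sends $a_j$ to $u_j$. We identify $P_j$ with $P$ in this way, so that $g$ acts on $P_j$ as $g_j$.

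Let $y$ be the isometry of $P_1\perp\dots\perp P_m$ which maps $P_j$ to $P_{j+1}$ by the identity for $j<m$, and $P_m$ to $P_1$ by $Y$. On $P_m$ we have
$$y^m=Y,\qquad (gy)^m=\gamma Y=XYX^{-1}.$$
Define an isometry $x$ by $x(y^jw)=(gy)^jXw$, for $w\in P_m$ and $0\leq j<m$. By the last display this formula also holds for $j=m$. Hence $xy=gyx$, that is, $g=[x,y]$ on $P_1\perp\dots\perp P_m$.

The orthogonal complement of this subspace is non-zero. Extend $x$ and $y$ to it by reflections along one and the same vector, chosen so that $\det x=\det y=1$. Then $g=[x,y]$ on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cm}]
Let $z\in\SU(h)(k)$. We use the classical factorisation of a unitary matrix in Hessenberg form. The Gram--Schmidt process gives an orthogonal basis $e_1,\dots,e_n$ such that $ze_j$ lies in the span of $e_1,\dots,e_{j+1}$ for all $j<n$.

If $ze_1=e_1$, put $a_1=e_1$ and $r_1=1$. Otherwise put $a_1=ze_1-e_1$, and let $r_1$ be the reflection along $a_1$ with $\rho=-h(e_1,a_1)/h(a_1,e_1)$. This is well defined and sends $e_1$ to $ze_1$, because $h(a_1,e_1)+h(e_1,a_1)=-h(a_1,a_1)\neq0$. In both cases $r_1^{-1}z$ fixes $e_1$, and its restriction to $e_1^\perp$ is again in Hessenberg form. By induction,
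$$z=r_1\cdots r_n,$$
where $r_j$ is a reflection along a vector $a_j$ in the span of $e_j$ and $e_{j+1}$, and $a_n=e_n$.

If $|i-j|\geq2$, then $a_i\perp a_j$, so that $r_i$ and $r_j$ commute. By \cite[Chapitre V, \S6, no.~1, Lemme 1]{Bou}, the product of the $r_j$ in any other order is conjugate to $z$ in $\U(h)(k)$. As this group normalises $\SU(h)(k)$, we may replace $z$ by $A_1A_0A_2$, where $A_\ell$ is the product of the $r_j$ with $j\equiv\ell\pmod 3$.

Choose a non-zero vector $b$ orthogonal to the $a_j$ with $j\not\equiv2\pmod3$. Then choose a non-zero vector $b'$ orthogonal to $b$ and to the $a_j$ with $j\not\equiv1\pmod3$. Let $r=r_{b,\det A_1}$ and $r'=r_{b',\det A_2}$. We have
$$A_1A_0A_2=(A_1r^{-1})\,(rA_0r')\,(r'^{-1}A_2).$$
Each of the three factors has determinant $1$, and is a product of at most $\lfloor n/3\rfloor+2$ reflections along pairwise orthogonal vectors. For $n\geq13$ we have $2(\lfloor n/3\rfloor+2)<n$, so each factor is a commutator by Lemma \ref{shift}.
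\end{proof}

\begin{thebibliography}{KMRT}

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV, V et VI}, Hermann, Paris, 1968.

\bibitem[BM]{BM} M. Bre\v{s}ar and C. Mart\'inez, \emph{Waring problems across algebra}, arXiv:2603.07033.

\bibitem[CTCS]{CTCS} J.-L. Colliot-Th\'el\`ene, D. Coray and J.-J. Sansuc, \emph{Descente et principe de Hasse pour certaines vari\'et\'es rationnelles}, J. reine angew. Math. \textbf{320} (1980), 150--191.

\bibitem[EG]{EG} E. W. Ellers and N. Gordeev, \emph{On the conjectures of J. Thompson and O. Ore}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3657--3671.

\bibitem[GMS]{GMS} A. Ghosh, C. Meiri and P. Sarnak, \emph{Commutators in $\SL_2$ and Markoff surfaces I}, New Zealand J. Math. \textbf{52} (2021), 773--819.

\bibitem[GKP]{GKP} N. L. Gordeev, B. \`E. Kunyavski\u{\i} and E. B. Plotkin, \emph{Geometry of word equations in simple algebraic groups over special fields}, Russian Math. Surveys \textbf{73} (2018), 753--796.

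\bibitem[Go]{Go} M. Got\^o, \emph{A theorem on compact semi-simple groups}, J. Math. Soc. Japan \textbf{1} (1949), 270--272.

\bibitem[KMRT]{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Colloquium Publications 44, Amer. Math. Soc., 1998.

\bibitem[Ku]{Ku} B. Kunyavski\u{\i}, \emph{Equations in matrix groups and algebras over number fields and rings: prolegomena to a lowbrow noncommutative Diophantine geometry}, in Arithmetic and geometry, London Math. Soc. Lecture Note Ser. 420, Cambridge Univ. Press, 2015, 264--282.

\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12} (2010), 939--1008.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[Ree]{Ree} R. Ree, \emph{Commutators in semi-simple algebraic groups}, Proc. Amer. Math. Soc. \textbf{15} (1964), 457--460.

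\bibitem[So]{So} A. R. Sourour, \emph{A factorization theorem for matrices}, Linear and Multilinear Algebra \textbf{19} (1986), 141--147.

\bibitem[Th]{Th} R. C. Thompson, \emph{Commutators in the special and general linear groups}, Trans. Amer. Math. Soc. \textbf{101} (1961), 16--33.

\end{thebibliography}

\end{document}
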